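# Global Weyl modules for arbitrary equivariant map algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=(\mathfrak g\otimes A)^\Gamma$ be an equivariant map algebra. Fourier, Manning and Savage proved two finiteness theorems for its global Weyl modules, assuming that $\Gamma$ is abelian, acts freely on the points of $A$, and acts on $\mathfrak g$ by diagram automorphisms. We remove all these hypotheses. The global Weyl module is always finite over its highest weight algebra. That algebra, when nonzero, is finitely generated exactly when $\dim L/[L,L]<\infty$. Whenever the zero weight space of $\mathfrak g$ is abelian, we present the algebra by generators and relations, and we derive closed forms. For maximal parabolic subalgebras of untwisted affine Lie algebras, Chari, Kus and Odell determined the algebra modulo its radical. We determine the algebra itself and show that it is usually not reduced.

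## 1. Introduction

### 1.1. Setting

Let $k$ be an algebraically closed field of characteristic zero. Let $\mathfrak g$ be a finite-dimensional simple Lie algebra, $A\neq0$ a finitely generated commutative algebra, and $\Gamma$ a finite group acting on both. Put
$$L=(\mathfrak g\otimes A)^\Gamma,\qquad R=A^\Gamma .$$
By Noether's theorem, $R$ is finitely generated and the Lie $R$-algebra $L$ is a finite $R$-module.

The subalgebra $\mathfrak g^\Gamma$ is reductive in $\mathfrak g$. Fix a Cartan subalgebra $\mathfrak t\subset\mathfrak g^\Gamma$, simple roots $\Pi$, and $\mathfrak{sl}_2$-triples $(e_\gamma,h_\gamma,f_\gamma)$ for $\gamma\in\Pi$. Write $\mathfrak g^\alpha$ and $L^\alpha$ for the $\mathfrak t$-weight spaces.

The papers [FMS] and [CKO] order weights differently, and we treat both orders at once. A *cone* is a finitely generated monoid $\mathcal Q$ with $\Pi\subset\mathcal Q\subset\mathbb Q\Pi$, such that some linear form $\xi:\mathbb Q\Pi\to\mathbb Q$ is positive on $\mathcal Q\setminus\{0\}$. Fix $\mathcal Q$ and $\xi$, and put
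$$L^-=\bigoplus_{0\ne\alpha\in-\mathcal Q}L^\alpha,\qquad L^+=\bigoplus_{\alpha\notin-\mathcal Q}L^\alpha .$$

Let $\lambda\in\mathfrak t^*$ satisfy $\lambda(h_\gamma)\in\mathbb N=\{0,1,\dots\}$ for all $\gamma\in\Pi$. The *global Weyl module* $W$ is the $L$-module generated by $w$ with relations
$$L^+w=0,\qquad hw=\lambda(h)w\ \ (h\in\mathfrak t),\qquad f_\gamma^{\lambda(h_\gamma)+1}w=0\ \ (\gamma\in\Pi).\tag{1}$$
For $\mathcal Q=\mathbb N\Pi$ this is the module $W^\Gamma(\lambda)$ of [FMS, Prop. 3.8].

By PBW, $W=U(L^-)U(L^0)w$, so the weights of $W$ lie in $\lambda-\mathcal Q$. Moreover, $W$ is a sum of finite-dimensional $\mathfrak g^\Gamma$-modules. Hence every vector of $W_\lambda$ satisfies (1). It follows that the *highest weight algebra*
$$\mathbf A=U(L^0)/\operatorname{Ann}_{U(L^0)}(w)$$
is well defined and acts on $W$ on the right by $(uw)a=uaw$. As a right module, $W_\lambda\cong\mathbf A$.

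### 1.2. Previous results

Fourier, Manning and Savage [FMS] define $W$ and $\mathbf A$ when $\mathfrak g^0$ is abelian. Their main theorems assume further that $\Gamma$ is abelian, acts freely on $\operatorname{maxSpec}A$, and acts by diagram automorphisms. They prove:

* $\mathbf A$ is finitely generated and $W$ is a finite $\mathbf A$-module (Theorems 5.8 and 5.10).
* If $A$ is reduced and $\mathfrak g$ is not of type $A_{2n}$, then $\mathbf A$ is a tensor product of symmetric powers (Theorem 8.5).
* If, in addition, certain coinvariant algebras are reduced, then $\mathbf A$ is an algebra of coinvariants (Theorem 8.8).

The case of trivial $\Gamma$ is due to Chari, Fourier and Khandai [CFK]. For trivial $\Gamma$, Manning, Neher and Salmasian [MNS] computed $\mathbf A$ for every commutative $A$. Twisted loop and current algebras are treated in [FMSe, CIK].

Chari, Kus and Odell [CKO] studied the non-free actions on $k[t]$ that give maximal parabolic subalgebras of untwisted affine Lie algebras. They showed that $\mathbf A/\operatorname{rad}\mathbf A$ is an explicit Stanley–Reisner ring, and that the radical vanishes in the case called $n_\kappa=1$ below. Lee [Le] studied twisted analogues.

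Among recent work, [LN] proves module finiteness for cyclic groups of diagram automorphisms of basic Lie superalgebras. The finiteness theorem of [DM] requires finite multiplicities, which here forces $\dim L<\infty$. The parahoric modules of [FKM] are defined by a different order on weights.

### 1.3. New results

**Theorem A.** *For arbitrary $\Gamma$, arbitrary actions and any cone, without assuming that $\mathfrak g^0$ is abelian:*

1. *$W$ is a finitely generated right $\mathbf A$-module. In particular, $W\otimes_{\mathbf A}M$ is finite-dimensional whenever $M$ is.*
2. *If $\mathbf A\ne0$, then $\mathbf A$ is a finitely generated algebra if and only if $\dim L/[L,L]<\infty$.*

The condition in (2) holds for all actions by diagram automorphisms, and whenever only finitely many points have nontrivial stabilizer. It can fail; see §2.4.

**For Theorems B–D we assume, as [FMS] does throughout, that $\mathfrak h:=\mathfrak g^0$ is abelian.** This is automatic for cyclic groups and for diagram automorphisms [FMS, Lemma 2.1].

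Then $\mathfrak h$ is a Cartan subalgebra of $\mathfrak g$, and $\mathfrak t=\mathfrak h^\Gamma$. Extend $\xi$ to the rational span of the $\mathfrak t$-weights of $\mathfrak g$, and perturb it so that it vanishes on no nonzero weight. Its sign defines a $\Gamma$-stable triangular decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$. Put
$$L_>=(\mathfrak n^+\otimes A)^\Gamma,\qquad L_<=(\mathfrak n^-\otimes A)^\Gamma,\qquad E=L_<\cap L^+ ,$$
so that $L^+=L_>\oplus E$.

Call $\mathcal Q$ *full* if it contains all weights of $\mathfrak n^+$. In that case $E=0$. Full cones exist whenever $\mathfrak g^\Gamma$ is semisimple. For diagram automorphisms, $\mathbb N\Pi$ is full.

Let $e_i,h_i,f_i$ ($i\in I$) be Chevalley generators of $\mathfrak g$. The group $\Gamma$ permutes the $h_i$. Let $J\subset I$ be a set of orbit representatives, with stabilizers $\Gamma_j$, and put
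$$B_j=A^{\Gamma_j},\qquad T_j(b)=\sum_{g\in\Gamma/\Gamma_j}h_{gj}\otimes gb\quad(b\in B_j),\qquad r_j=\lambda(T_j(1)).$$
Then $L^0=\bigoplus_{j\in J}T_j(B_j)$, and the $T_j(1)$ form a basis of $\mathfrak t$. Set
$$S_\lambda=U(L^0)/(T_j(1)-r_j:j\in J).$$

For a linear map $T:B\to C$ of commutative algebras and $p\in1+sB[[s]]$, define
$$N_T(p)=\exp T(\log p)\in1+sC[[s]],$$
and write $N_j=N_{T_j}$. *Imposing $\deg F\le r$* on a power series $F$ means dividing by its coefficients of $s^\ell$ for all $\ell>r$.

Finally, let $v_i$ be a highest weight vector of the fundamental module $V(\omega_i)$, and let $v_i^*$ be the dual weight vector. For $x\in L_>$ and $y\in L_<$ put
$$D_i(x,y)=\langle v_i^*,e^xe^{sy}v_i\rangle\in1+sA[s].$$
These are generalized principal minors in the sense of [FZ].

**Theorem B.** *For $j\in J$, the coefficients of $D_j(x,y)$ lie in $B_j$. The algebra $\mathbf A$ is obtained from $S_\lambda$ by imposing*
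$$\deg\prod_{j\in J}N_j\big(D_j(x,f_\gamma)\big)\le\lambda(h_\gamma),\qquad \deg\prod_{j\in J}N_j\big(D_j(x,y)\big)\le0$$
*for all $x\in L_>$, $\gamma\in\Pi$ and $y\in E$.*

Write $S^rB=(B^{\otimes r})^{S_r}$. Write $B_\Gamma=B/(b-gb:b\in B,\ g\in\Gamma)$ for the algebra of coinvariants.

**Theorem C.**

1. *Let $\Gamma$ act on $\mathfrak g$ by diagram automorphisms and on $A$ arbitrarily, and let $\mathcal Q=\mathbb N\Pi$. Then*
$$\mathbf A\cong\bigotimes_{j\in J}S^{r_j}(A^{\Gamma_j}),\tag{2}$$
*with one modification if $\Gamma$ acts nontrivially on a diagram of type $A_{2n}$. In that case take $n\in J$, put $r=2r_n$, and let $b\mapsto\bar b$ be the induced involution of $B=B_n$. The factor for $j=n$ is replaced by the universal commutative algebra $H_r(B)$ with a linear map $T:B\to H_r(B)$ such that*
$$T(1)=r/2,\qquad\deg N_T\big(1+2as+(a\bar a+c)s^2\big)\le r\quad(a,c\in B,\ \bar c=-c).$$
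2. *Let $\Gamma$ act freely on $\operatorname{maxSpec}A$, and let $\mathcal Q$ be full. The action on $\mathfrak g$ need not be by diagram automorphisms. Then, in every type, (2) holds if all $r_j\in\mathbb N$, and $\mathbf A=0$ otherwise.*
3. *In the situation of part 2, suppose that all $r_j\in\mathbb N$, and put $r_{gj}=r_j$. Then*
$$\mathbf A\cong\Big(\bigotimes_{i\in I}S^{r_i|\Gamma_i|}A\Big)_\Gamma .$$

No reducedness is assumed in Theorem C, and $\Gamma$ need not be abelian.

For the last result, fix $\kappa\in I$ and let $d(\beta)$ be the coefficient of $\alpha_\kappa$ in a root $\beta$. Assume that $m=d(\theta)\ge2$, where $\theta$ is the highest root. Let $\zeta$ be a primitive $m$-th root of unity. Let a generator of $\Gamma=\mathbb Z/m$ fix $\mathfrak h$ and act on the root space $\mathfrak g_\beta$ by $\zeta^{d(\beta)}$.

By [CKO, §2], $\mathfrak g^\Gamma$ is semisimple with simple roots $\alpha_i$ ($i\ne\kappa$) and $\alpha_0=w_\circ\theta$. Here $w_\circ$ is the longest element of the group generated by the simple reflections $s_i$, $i\neq\kappa$. The root $\alpha_0$ is long and positive, and $d(\alpha_0)=m$. Write its coroot as
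$$h_0=\sum_{i\in I}n_ih_i .$$
Put $\lambda_i=\lambda(h_i)$ for $i\in I\cup\{0\}$. Note that $\lambda_\kappa$ may be negative or fractional.

Take $\mathcal Q=\sum_{i\in I}\mathbb N\alpha_i$ and $A=k[t]$, where the generator acts by $t\mapsto\zeta^{-1}t$. This is the setting of [CKO]. Define $P_{i,r}$ by
$$N_i(1+st^m)=\sum_{r\ge0}P_{i,r}s^r,\qquad\text{so that }P_{i,0}=1.$$

**Theorem D.** *In this setting, $\mathbf A$ is the quotient of $k[P_{i,r}:i\in I,\ r\ge1]$ by the monomials*
$$P_{i,r}\quad(i\ne\kappa,\ r>\lambda_i),\qquad\qquad\prod_{i\in I}\prod_{l=1}^{n_i}P_{i,r_{il}}\quad\Big(r_{il}\ge0,\ \sum_{i,l}r_{il}>\lambda_0\Big).$$
*It is reduced if and only if $\lambda_0=0$ or $n_\kappa=1$. In particular, in types $D$ and $E$ it is nonreduced whenever $\lambda_0>0$.*

## 2. Proof of Theorem A

### 2.1. Module finiteness

*The module $W$ has finitely many weights.* Let $\mathcal W$ be the Weyl group of $\mathfrak g^\Gamma$, and let $\mu$ be a weight of $W$. Since $\lambda-\mu\in\mathbb Q\Pi$, we have $\sum_{\sigma\in\mathcal W}\sigma(\lambda-\mu)=0$. Hence
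$$\sum_{\sigma}\xi(\lambda-\sigma\mu)=\sum_\sigma\xi(\lambda-\sigma\lambda).$$
Each $\sigma\mu$ is a weight of $W$, so each term on the left is nonnegative. Thus $\xi(\lambda-\mu)$ is bounded, which leaves finitely many possibilities for $\lambda-\mu\in\mathcal Q$.

*Extension of scalars.* We use Garland's identity ([G, Lemma 7.5]; see [FMS, Lemma 5.9]). For $a\in R$, $\gamma\in\Pi$ and $r=\lambda(h_\gamma)$, it gives
$$\sum_{l=0}^r(f_\gamma\otimes a^{r-l})\,p_l\,w=0,\qquad p_l\in U(h_\gamma\otimes R),\quad p_0=1.\tag{3}$$
Let $a_1,\dots,a_n$ generate $R$. Let $C\subset\mathbf A$ be generated by the finitely many $p_l$ that occur in (3) for $a=a_1,\dots,a_n$ and $\gamma\in\Pi$. Since $\mathfrak t\otimes R$ is central in $L^0$, the subalgebra $C$ is central in $\mathbf A$.

Let a tilde denote $-\otimes_kC$. The Lie $\tilde R$-algebra $\tilde L$ acts on $W$ by $(x\otimes c)v=xvc$, and this action commutes with $\mathbf A$. Consider the Lie subalgebra
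$$\mathfrak s=\{x\in\tilde L:xw=0\}.$$
It contains $\tilde L^+$.

The set $\mathfrak a_\gamma=\{b\in\tilde R:bf_\gamma\in\mathfrak s\}$ is an ideal of $\tilde R$. Indeed, it is a $C$-submodule, and for $a\in R$ and $b\in\mathfrak a_\gamma$ we have
$$-2(abf_\gamma)w=(ah_\gamma)(bf_\gamma)w-\big((bf_\gamma)w\big)\cdot(ah_\gamma)=0 .$$
By (3), $\mathfrak a_\gamma$ contains a monic polynomial over $C$ in each $a_\nu$. Put $\mathfrak a=\bigcap_\gamma\mathfrak a_\gamma$ and $p=\dim\mathfrak g$. Then $\mathfrak a^p$ also contains such polynomials, so $\tilde R/\mathfrak a^p$ is a finite $C$-module.

*The key inclusion.* We claim that
$$\mathfrak a^p\tilde L^-\subset\mathfrak s.\tag{4}$$
The $\mathfrak g^\Gamma$-module $L$ is a direct sum of simple modules of dimension at most $p$. Suppose that a summand has a nonzero weight in $-\mathcal Q$. Its highest weight $\mu$ is then a nonzero dominant element of $\mathbb Q\Pi$, hence a nonnegative rational combination of $\Pi$. So $\xi(\mu)>0$, and the highest weight vector lies in $L^+$.

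Therefore $L^-$ is spanned by elements
$$x=[f_{\gamma_1},[\dots,[f_{\gamma_q},y]\dots]],\qquad y\in L^+,\quad 1\le q\le p .$$
For $b_1,\dots,b_q\in\mathfrak a$ we have
$$b_1\cdots b_q\,x=[b_1f_{\gamma_1},[\dots,[b_qf_{\gamma_q},y]\dots]]\in\mathfrak s .$$
Since $\mathfrak a^p\subset\mathfrak a^q$, this proves (4).

*Conclusion.* The space $\mathfrak a^p\tilde L^-$ is an ideal of $\tilde L^-$ that kills $w$. It therefore kills $W=U(L^-)w\mathbf A$. The $C$-module $\tilde L^-/\mathfrak a^p\tilde L^-$ is generated by finitely many weight vectors $x_i\in L^-$. So the vectors $x_{i_1}\cdots x_{i_l}w$ generate $W$ over $\mathbf A$. Each $x_i$ lowers $\xi$, and $W$ has finitely many weights, so only finitely many of these products are nonzero. This proves part 1.

### 2.2. Sufficiency in part 2

**Lemma 1.** *Let $M$ be a Lie $R$-algebra that is finite as an $R$-module. If $\dim_kM/[M,M]<\infty$, then $M$ is a finitely generated Lie algebra over $k$.*

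*Proof.* Let finitely many $x_i$ generate the $R$-module $M$. Let $R_d$ be the span of the monomials of degree at most $d$ in the $a_\nu$, and put $M_d=\sum_iR_dx_i$.

Since $M/[M,M]$ is a finite-dimensional $R$-module, there are monic polynomials $F_\nu$ over $k$ and an integer $D$ with
$$F_\nu(a_\nu)x_i\in\sum_{j,l}R_D[x_j,x_l]\qquad\text{for all }\nu,i.$$
For large $d$, every monomial of degree $d$ is divisible by some $a_\nu^{\deg F_\nu}$. It therefore lies in $R_dF_\nu(a_\nu)+R_{d-1}$. If also $d+D\le2(d-1)$, we obtain
$$M_d\subset M_{d-1}+\sum_{j,l}R_{d+D}[x_j,x_l]\subset M_{d-1}+[M_{d-1},M_{d-1}].$$
So some finite-dimensional $M_d$ generates $M$. ∎

Put $K=\sum_{\alpha\ne0}[L^\alpha,L^{-\alpha}]$. It is an ideal and an $R$-submodule of $L^0$. For $\alpha\neq0$, at least one of $L^{\pm\alpha}$ lies in $L^+$, say $L^\alpha$. By (1) and (4), $\mathfrak a^p\tilde L^{-\alpha}\subset\mathfrak s$. Hence $\mathfrak a^p\tilde K\subset\mathfrak s$, and the image of $K$ in $\mathbf A\cong W_\lambda$ lies in a finite $C$-module.

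The Lie algebra $L^0/K$ has abelianization $L/[L,L]$. If this is finite-dimensional, then $L^0/K$ is finitely generated by Lemma 1. So $\mathbf A$ is generated by $C$, finitely many elements of $K$, and lifts of finitely many generators of $L^0/K$.

### 2.3. Necessity in part 2

Suppose that $\mathbf A\neq0$ is finitely generated. Then it is generated by the image of a finite-dimensional subspace $V\subset L^0$ containing $\mathfrak t$.

If $\dim L/[L,L]=\infty$, choose $0\ne\chi\in L^*$ vanishing on $V+[L,L]$. The automorphism $x\mapsto x+\chi(x)$ of $U(L)$ fixes the relations (1) and preserves $U(L^0)$. It induces an automorphism of $\mathbf A$ that fixes $V$ pointwise, hence is the identity. So $\chi(L^0)=0$. Since $L=L^0+[L,L]$, this is a contradiction. Theorem A is proved. ∎

### 2.4. When the criterion holds

For diagram automorphisms,
$$T_j(b)=\Big[\sum_{g\in\Gamma/\Gamma_j}e_{gj}\otimes gb,\ \sum_{i\in\Gamma j}f_i\Big],$$
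so $L$ is perfect.

For free orbits we use the standard untwisting, as in [FKKS]. Let $\mathfrak b\subsetneq R$ be an ideal of finite codimension, and suppose that $\Gamma$ freely permutes the local factors of $A/\mathfrak bA$. Let $A'$ be the product of one factor from each orbit, with projection $\rho:A\to A'$. Then $1\otimes\rho$ induces an isomorphism
$$L/\mathfrak bL=(\mathfrak g\otimes A/\mathfrak bA)^\Gamma\cong\mathfrak g\otimes A'.\tag{5}$$
It maps $(\mathfrak v\otimes A)^\Gamma$ onto $\mathfrak v\otimes A'$ for every $\Gamma$-stable subspace $\mathfrak v\subset\mathfrak g$.

The right side of (5) is perfect. So the finite $R$-module $L/[L,L]$ is supported on the non-free orbits. It is finite-dimensional if there are finitely many such orbits, and zero if there are none.

For an example where the criterion fails, take $\mathfrak g=\mathfrak{sl}_2$ and $A=k[x,y]$. Let $\mathbb Z/2$ negate $e$, $f$ and $y$, and fix $h$ and $x$. Then $L/[L,L]\cong h\otimes k[x]$. One-dimensional modules show that $\mathbf A\neq0$, so $\mathbf A$ is not finitely generated for any $\lambda$.

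## 3. Proof of Theorem B

Write $U=U(L)$. Let $\pi:U\to U(L^0)$ be the projection along $L_<U+UL_>$. It is a map of $U(L^0)$-bimodules. The following lemma is a higher rank form of Garland's formula, obtained from the Gauss decomposition.

**Lemma 2.** *For $x\in L_>$ and $y\in L_<$, the coefficients of $D_j(x,y)$ lie in $B_j$, and*
$$\pi(e^{ux}e^{sy})=\prod_{j\in J}N_j\big(D_j(ux,y)\big)\qquad\text{in }U(L^0)[[u,s]].$$

*Proof.* In $U[[u,s]]$ we can write
$$e^{ux}e^{sy}=e^Ye^He^X,$$
where $Y,H,X$ are series without constant term and with coefficients in $L_<,L^0,L_>$ respectively. Indeed, suppose this holds in degrees below $d$. By the Baker–Campbell–Hausdorff formula, $e^{-X}e^{-H}e^{-Y}e^{ux}e^{sy}=e^Z$ with $Z\in L[[u,s]]$ of order at least $d$. Adding the three components of $Z$ to $Y,H,X$ gives equality in degree $d$ as well.

Consequently $\pi(e^{ux}e^{sy})=e^H$. Write $H=\sum_{j\in J}T_j(H_j)$ with $H_j\in B_j[[u,s]]$. Apply the factorization to $v_j\in V(\omega_j)\otimes A$ and pair with $v_j^*$. This gives $D_j(ux,y)=e^{H_j}$. Both assertions follow. ∎

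Let $\mathcal I\subset U$ be the annihilator of $w$. For $a\in U$, the weight $\lambda$ component of $aw$ is $\pi(a)w$. Hence
$$\operatorname{Ann}_{U(L^0)}(w)=\pi(\mathcal I).$$
The left ideal $\mathcal I$ is generated by $L_>$, the elements $h-\lambda(h)$, and the powers $y^\ell$ for which either $y=f_\gamma$ and $\ell>\lambda(h_\gamma)$, or $y\in E$ and $\ell>0$. Since $U=L_<U+U(L^0)U(L_>)$, the algebra $\mathbf A$ is the quotient of $S_\lambda$ by the ideal generated by the spaces $\pi(U(L_>)y^\ell)$.

By symmetrization, $U(L_>)$ is spanned by the powers $x^l$ with $x\in L_>$. By Lemma 2, the coefficient of $s^\ell$ in $\prod_jN_j(D_j(ux,y))$ is
$$\sum_l\frac{u^l}{l!\,\ell!}\,\pi(x^ly^\ell).$$
This is a polynomial in $u$, so its values and its coefficients have the same span. As $x$ ranges over $L_>$, the coefficients of $s^\ell$ in $\prod_jN_j(D_j(x,y))$ therefore span $\pi(U(L_>)y^\ell)$. This proves Theorem B. ∎

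## 4. Proof of Theorem C

For $r\in\mathbb N$, call a linear map $T:B\to C$ of commutative algebras an *$r$-trace* if
$$T(1)=r\qquad\text{and}\qquad\deg N_T(1+sb)\le r\quad\text{for all }b\in B.$$
The map $\operatorname{sym}_r:B\to S^rB$, $b\mapsto\sum1\otimes\dots\otimes b\otimes\dots\otimes1$, is an $r$-trace, because $N_{\operatorname{sym}_r}(p)=p^{\otimes r}$.

We use the following theorem, due to Seligman for finite-dimensional $B$ and proved in general in [MNS, Theorem 1.7]. The $(r+1)$-st symmetric identity of that paper is the vanishing of the coefficient of $s^{r+1}$ in $N_T(1+sb)$.

> Every $r$-trace $B\to C$ equals $\phi\circ\operatorname{sym}_r$ for a unique algebra homomorphism $\phi:S^rB\to C$.

In particular, an $r$-trace satisfies
$$\deg N_T(p)\le r\deg p\qquad(p\in1+sB[s]).\tag{6}$$
By definition, traces pull back along algebra homomorphisms, and the sum of an $r$-trace and an $r'$-trace is an $(r+r')$-trace.

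### Part 1

The simple roots $\gamma\in\Pi$ correspond to the nodes $j\in J$, and $f_\gamma$ is a nonzero multiple of $f=\sum_{i\in\Gamma j}f_i$. Rescaling $s$ does not affect degrees, so we may use $f$ in Theorem B. For $l\in J\setminus\{j\}$ we have $fv_l=0$, and so $D_l(x,f)=1$.

Suppose that the orbit $\Gamma j$ has no adjacent nodes. Then $h_\gamma=T_j(1)$ and $e^{sf}v_j=v_j+sf_jv_j$. Hence $D_j(x,f)=1+sb$, where $b$ is the coefficient of $e_j$ in $x$. This coefficient ranges over all of $B_j$. So the relations for $\gamma$ say exactly that $T_j$ is an $r_j$-trace.

The only other case is the orbit $\{n,n+1\}$ in type $A_{2n}$, where $h_\gamma=2T_n(1)$. Only the component
$$e_n\otimes a+e_{n+1}\otimes\bar a+[e_n,e_{n+1}]\otimes c$$
of $x$ contributes. Here $a,c\in B_n$ are arbitrary subject to $\bar c=-c$. Computing in the standard representation of $\mathfrak{sl}_3$ gives
$$D_n(x,f)=1+as+\tfrac12\big(c+\tfrac12a\bar a\big)s^2 .$$
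Replacing $s$ by $2s$ and $c$ by $c/2$ yields the relations of $H_r(B_n)$.

Each relation involves a single $T_j$, so $\mathbf A$ is the stated tensor product. ∎

*Example.* The exceptional factor detects fixed points. For $r=1$, the relations with $a=0$ force $T(c)=T(c^2)=0$ whenever $\bar c=-c$. By polarization, $T$ vanishes on the ideal generated by these $c$. Modulo that ideal, the remaining relations say that $2T$ is a $1$-trace. Thus $H_1(B)=B/(b-\bar b:b\in B)$, the coordinate ring of the fixed point scheme.

### Part 2

Suppose first that all $r_j\in\mathbb N$. Since $e_\gamma v_j=0$, we have $\deg D_j(x,f_\gamma)\le\omega_j(h_\gamma)$. Also $h_\gamma=\sum_{j\in J}\omega_j(h_\gamma)T_j(1)$, so $\sum_jr_j\omega_j(h_\gamma)=\lambda(h_\gamma)$. By (6) and Theorem B, the assignment $T_j\mapsto\operatorname{sym}_{r_j}$ defines a homomorphism $\mathbf A\to\bigotimes_jS^{r_j}B_j$.

It remains to show that if $\mathbf A\ne0$, then $r_j\in\mathbb N$ and $T_j:B_j\to\mathbf A$ is an $r_j$-trace. The universal property then provides the inverse homomorphism.

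By §2.4, $L$ is perfect, so $\mathbf A$ is finitely generated. By Krull's intersection theorem, $\mathbf A$ embeds in the product of its finite-dimensional local quotients. It suffices to work in one such quotient $C$.

By Theorem A, $M=W\otimes_{\mathbf A}C$ is finite-dimensional. Let $\mathfrak k\subset L$ be its annihilator. Choose a proper ideal $\mathfrak b\subset R$ of finite codimension that annihilates $L/R\mathfrak k$. Then
$$\mathfrak bL=[\mathfrak bL,L]\subset[R\mathfrak k,L]=[\mathfrak k,L]\subset\mathfrak k .$$
By (5), $M$ is a finite-dimensional $\mathfrak g\otimes A'$-module. Its subspace $M_\lambda\cong C$ is killed by $\mathfrak n^+\otimes A'$, and $h_i\otimes a$ acts on it as multiplication by some $T_i'(a)\in C$.

By $\mathfrak{sl}_2$-theory, $T_i'(1)$ acts semisimply with eigenvalues in $\mathbb N$. Since $C$ is local, $T_i'(1)$ is a scalar $m_i\in\mathbb N$. Thus $M$ is a quotient of the untwisted global Weyl module of weight $\sum m_i\omega_i$. By part 1 for the trivial group, $T_i'$ is an $m_i$-trace.

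In $C$ we have
$$T_j(b)=\sum_{g\in\Gamma/\Gamma_j}T'_{gj}(\rho(gb)).$$
So $T_j$ is a $\big(\sum_{i\in\Gamma j}m_i\big)$-trace, and this integer equals $T_j(1)=r_j$. ∎

### Part 3

A homomorphism from the coinvariant algebra to $C$ is a family of $r_i|\Gamma_i|$-traces $\tau_i:A\to C$ with $\tau_{gi}(ga)=\tau_i(a)$. Equivalently, it is a $\Gamma_j$-invariant $r_j|\Gamma_j|$-trace for each $j\in J$. By part 2, it suffices to prove
$$(S^nA)_G\cong S^r(A^G),\qquad n=r|G|,$$
for a finite group $G$ acting freely on $\operatorname{maxSpec}A$.

Invariant linear maps $\tau:A\to C$ correspond to linear maps $T:A^G\to C$ through $\tau(a)=T(\sum_gga)$. Under this correspondence,
$$N_\tau(1+sa)=N_T\Big(\prod_g(1+s\,ga)\Big).$$
By (6), if $T$ is an $r$-trace then $\tau$ is an $n$-trace.

We prove the converse. As $(S^nA)_G$ is finitely generated, we may again assume that $\dim C<\infty$. Let $\phi:S^nA\to C$ correspond to $\tau$, and let $\mathfrak q$ be its kernel.

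The algebra $A^{\otimes n}/\mathfrak qA^{\otimes n}$ is finite-dimensional. So some $G$-stable ideal $\mathfrak c\subset A$ of finite codimension maps to zero in it from every tensor factor. Averaging over $S_n$ gives $\mathfrak qA^{\otimes n}\cap S^nA=\mathfrak q$. Therefore $\phi$ factors through $S^n(A/\mathfrak c)$.

By freeness, there is an idempotent $\epsilon\in A/\mathfrak c$ with $\sum_gg\epsilon=1$. Invariance of $\tau$ gives $T(b)=\tau(\epsilon b)$ for $b\in A^G$, and $\tau(\epsilon)=r$.

The algebra $S^n(A/\mathfrak c)$ is the product of the eigenspaces of multiplication by $\operatorname{sym}_n(\epsilon)$, and $\phi$ factors through the eigenspace for $r$. On that factor $(1+s\epsilon b)^{\otimes n}$ has degree at most $r$. Hence $N_T(1+sb)=N_\tau(1+s\epsilon b)$ has degree at most $r$. ∎

## 5. Proof of Theorem D

We must evaluate the relations of Theorem B for the root $\alpha_0$, which is not simple in $\mathfrak g$. The main step is to show that its minors are generic polynomials of the permitted degrees.

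### 5.1. Two density lemmas

**Lemma 3.** *Let $\beta$ be a long positive root of $\mathfrak g$, with coroot $h_\beta=\sum n_ih_i$, and let $0\neq f_\beta\in\mathfrak g_{-\beta}$. For $x\in\mathfrak n^+$ write*
$$\langle v_i^*,e^xe^{sf_\beta}v_i\rangle=1+\sum_{l=1}^{n_i}q_{il}(x)s^l .$$
*Then the polynomial map $q=(q_{il}):\mathfrak n^+\to k^{\sum n_i}$ is dominant.*

*Proof.* Let $G$ be the simply connected group of $\mathfrak g$, and define
$$\Phi_\beta:G\to\prod_ik[s]_{\le n_i},\qquad g\mapsto\big(\langle v_i^*,ge^{sf_\beta}v_i\rangle\big)_i .$$
Left multiplication by $\exp\mathfrak n^-$ does not change $\Phi_\beta$. Left multiplication by the maximal torus scales the components independently. Since the big cell is dense in $G$, it suffices to prove that $\Phi_\beta$ is dominant.

We use induction on $\sum n_i$. If $\beta=\alpha_i$, then $g=e^{ce_i}$ gives $1+cs$ in position $i$ and $1$ elsewhere, which proves the claim.

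Otherwise choose $i$ with $\alpha_i(h_\beta)>0$. Since $\beta$ is long, $\alpha_i(h_\beta)=1$. The root $\beta'=s_i\beta$ is long and positive, with
$$h_{\beta'}=h_\beta-h_i,\qquad \alpha_i(h_{\beta'})=-1 .$$
Put $f'=f_{\beta'}$ and $(p_l)_l=\Phi_{\beta'}(g)$. Up to scalars, a lift of $s_i$ conjugates $f_\beta$ to $f'$, fixes $v_l$ for $l\neq i$, and sends $v_i$ to $f_iv_i$. So, after translating $g$ and rescaling $s$ and the components, $\Phi_\beta$ becomes the map $\Psi$ given by
$$\Psi(g)_l=p_l\quad(l\ne i),\qquad\Psi(g)_i=\langle v_i^*,ge^{sf'}f_iv_i\rangle .$$
Let $Z$ be the closure of the image of $\Psi$. It is stable under scaling each component.

Since $\beta'$ is long, the $\beta'$-string through $\alpha_i$ is $\{\alpha_i,\alpha_i+\beta'\}$. So $[e_i,f']=0$, and there is $e'\in\mathfrak g_{\alpha_i+\beta'}$ with $[e',f']=e_i$. For $X=ce_i+c'e'$ we get
$$e^Xe^{sf'}=e^{sf'}\exp\big((c+c's)e_i+c'e'\big).$$
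The last exponential fixes every $v_l$ and sends $f_iv_i$ to $f_iv_i+(c+c's)v_i$. Hence
$$\Psi(ge^X)_l=p_l\quad(l\neq i),\qquad \Psi(ge^X)_i=\Psi(g)_i+(c+c's)p_i .$$

Replace $(c,c')$ by $(c/\eta,c'/\eta)$, scale the $i$-th component by $\eta$, and specialize to $\eta=0$. This shows that $Z$ contains the tuple with $(c+c's)p_i$ in position $i$ and $p_l$ elsewhere.

By induction the image of $\Phi_{\beta'}$ is dense, so this holds for every tuple $(p_l)$ in its target. Every polynomial of degree at most $n_i$ has the form $(c+c's)p_i$ with $\deg p_i\le n_i-1$. So $Z$ is the whole space. ∎

By a *polynomial map* between $k$-vector spaces we mean a finite sum of diagonals of multilinear maps.

**Lemma 4.** *Let $\phi:k^a\to k^b$ be a dominant polynomial map. Let $R$ be a commutative $k$-algebra, and let $F$ be a polynomial map from $R^b$ to a $k$-vector space. If $F$ vanishes on $\phi(R^a)$, then $F=0$.*

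*Proof.* In characteristic zero, $d\phi$ is surjective at some $x_0\in k^a$. It remains surjective after tensoring with $R$. Suppose that $F\ne0$, and let $F_d$ be the lowest nonzero homogeneous component of $v\mapsto F(\phi(x_0)+v)$. The coefficient of $\eta^d$ in $F(\phi(x_0+\eta x))$ is $F_d(d\phi_{x_0}(x))$. This is nonzero for some $x\in R^a$, a contradiction. ∎

### 5.2. Cyclic covers

The next step applies to every cyclic cover $A=R[t]/(t^m-z)$, where $R$ is finitely generated, $z\in R$, and $\Gamma$ acts by $t\mapsto\zeta^{-1}t$. We keep the action on $\mathfrak g$ and the full cone of Theorem D. Here $J=I$ and $B_i=R$.

**Proposition 5.** *The algebra $\mathbf A$ is obtained from $S_\lambda$ by imposing that $T_i$ is a $\lambda_i$-trace for $i\ne\kappa$, and that*
$$\deg\prod_{i\in I}\prod_{l=1}^{n_i}N_i\big(1+s(c+zb_{il})\big)\le\lambda_0\qquad\text{for all }c,b_{il}\in R.\tag{7}$$

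*Proof.* The roots $\alpha_i$ with $i\ne\kappa$ give the trace conditions, exactly as in the proof of Theorem C(1). It remains to treat $\alpha_0$. Let $(e_0,h_0,f_0)$ be its $\mathfrak{sl}_2$-triple.

Let $\mathfrak z=\bigoplus_{d(\beta)=m}\mathfrak g_\beta$. It is an abelian ideal of $\mathfrak n^+$ contained in $\mathfrak g^\Gamma$. Define a Lie homomorphism
$$\iota:\mathfrak n^+\otimes R\to L_>,\qquad x_\beta\otimes a\mapsto x_\beta\otimes t^{d(\beta)}a .$$
The nilpotent Lie algebra $L_>$ is the sum of the image of $\iota$ and the ideal $\mathfrak z\otimes R$. By the Baker–Campbell–Hausdorff formula, the elements $e^x$ with $x\in L_>$ are exactly the products
$$e^{\iota(x')}e^{x''},\qquad x'\in\mathfrak n^+\otimes R,\quad x''\in\mathfrak z\otimes R .$$

The vector $v_i$ is a highest weight vector for $\mathfrak g^\Gamma$, and $\alpha_0$ is a simple root of $\mathfrak g^\Gamma$. So every root space in $\mathfrak z$ other than $ke_0$ kills all $f_0^lv_i$. Let $c$ be the coefficient of $e_0$ in $x''$. A computation in $SL_2$ gives
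$$e^{x''}e^{sf_0}v_i=\sum_{l=0}^{n_i}s^l(1+cs)^{n_i-l}\,\frac{f_0^lv_i}{l!}.$$

Take the $q_{il}$ of Lemma 3 for $\beta=\alpha_0$, and put $q_{i0}=1$. In $e^{\iota(x')}$, the terms of weight $l\alpha_0$ carry the factor $t^{lm}=z^l$. Therefore
$$D_i(x,f_0)=\sum_{l=0}^{n_i}y_{il}\,(zs)^l(1+cs)^{n_i-l},\qquad y_{il}=q_{il}(x').\tag{8}$$

Fix $c$ and $\ell$. Regard the $y_{il}$ with $l\geq1$ as variables in $R$, and substitute the sums in (8) into $\prod_iN_i$. The coefficient of $s^\ell$ is then a polynomial map $F(y)$. By Lemmas 3 and 4, the following conditions are equivalent in any quotient of $S_\lambda$:

* $F(q(x'))=0$ for all $x'\in\mathfrak n^+\otimes R$.
* $F$ vanishes identically.
* $F(y)=0$ whenever $y_{il}$ is the $l$-th elementary symmetric function of some $b_{i1},\dots,b_{in_i}\in R$.

For such $y$, the sum in (8) equals $\prod_l(1+s(c+zb_{il}))$. The proposition now follows from Theorem B. ∎

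### 5.3. The affine line

Now let $R=k[z]$ with $z=t^m$. By Newton's identities, $S_\lambda=k[P_{i,r}:i\in I,\ r\ge1]$.

*Removing constants.* For $c\in k$ and $s'=s/(1+cs)$ we have
$$N_i(1+s(c+b))=(1+cs)^{\lambda_i}N_i(1+s'b).$$
Moreover $\sum_in_i\lambda_i=\lambda_0$. The substitution $F(s)\mapsto(1+cs)^{r}F(s')$ preserves polynomials of degree at most $r$. So the trace conditions need only be imposed for $b\in zk[z]$, and (7) need only be imposed for $c=0$.

*The monomials vanish.* Taking $b=z$ in the trace conditions gives $P_{i,r}=0$ for $i\ne\kappa$ and $r>\lambda_i$. Next take the $b_{il}$ in (7) to be arbitrary scalars, and compare coefficients in these scalars. This gives $\prod_{i,l}P_{i,r_{il}}=0$ whenever $\sum r_{il}>\lambda_0$.

*There are no further relations.* For $b\in zk[z]$, write $N_i(1+sb)=\sum_r\varepsilon_{i,r}(b)s^r$. For $r\ge1$ we claim that
$$\varepsilon_{i,r}(b)\in(P_{i,r},P_{i,r+1},\dots).\tag{9}$$
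By the fundamental theorem on symmetric polynomials, this ideal is the kernel of
$$k[P_{i,1},P_{i,2},\dots]\to k[x_1,\dots,x_{r-1}],\qquad T_i(z^l)\mapsto\sum_\nu x_\nu^l\quad(l\geq1).$$
This map sends $N_i(1+sb)$ to $\prod_\nu(1+sb(x_\nu))$, which has degree less than $r$. This proves (9).

The defining relations of $\mathbf A$ are the $\varepsilon_{i,r}(b)$ with $i\neq\kappa$ and $r>\lambda_i$, together with sums of products $\prod_{i,l}\varepsilon_{i,r_{il}}(zb_{il})$ with $\sum r_{il}>\lambda_0$. By (9), all of them lie in the stated monomial ideal. This proves the presentation.

*Reducedness.* If $\lambda_0=0$, the ideal is generated by variables, so $\mathbf A$ is reduced. If $\lambda_0>0$ and $n_\kappa\ge2$, then $P_{\kappa,\lambda_0}\ne0$ and $P_{\kappa,\lambda_0}^2=0$ in $\mathbf A$.

Finally, $n_\kappa$ equals the coefficient of $h_\kappa$ in $h_\theta$, because $w_\circ$ preserves that coefficient. So $n_\kappa=m\geq2$ in types $D$ and $E$. By the root tables, the cases with $m\ge2$ and $n_\kappa=1$ are the following, in Bourbaki's numbering.

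| Type | $\kappa$ | $h_0$ |
|---|---|---|
| $B_n$ | $n$ | $h_{n-1}+h_n$ |
| $C_n$ | $\kappa<n$ | $h_\kappa+\dots+h_n$ |
| $F_4$ | $4$ | $h_2+h_3+h_4$ |
| $G_2$ | $1$ | $h_1+h_2$ |

In these cases every $n_i\le1$. The monomials are then squarefree, so $\mathbf A$ is reduced. Theorem D is proved. ∎

### 5.4. Consequences

Theorem D gives a basis of $\mathbf A$. It consists of the monomials $\prod_{i}\prod_lP_{i,\mu^{(i)}_l}$, where $(\mu^{(i)})_{i\in I}$ runs over the tuples of partitions with
$$\mu^{(i)}_1\le\lambda_i\quad(i\ne\kappa),\qquad\sum_{i\in I}\big(\mu^{(i)}_1+\dots+\mu^{(i)}_{n_i}\big)\le\lambda_0 .$$
Such a monomial is nilpotent exactly when $\sum_in_i\mu^{(i)}_1>\lambda_0$. These monomials form a basis of the radical, and dividing by them recovers the Stanley–Reisner ring of [CKO].

For example, let $\lambda_i=0$ for $i\in I\setminus\{\kappa\}$, and let $\lambda_0<n_\kappa$. Then $\dim\mathbf A$ is the number of partitions of size at most $\lambda_0$. For the branch node of $E_8$ and $\lambda_0=5$, this number is $19$. So the statement in the introduction of [CKO], that a finite-dimensional highest weight algebra has dimension one, holds only modulo the radical.

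The smallest example is the branch node of $D_4$ with $\lambda_0=1$, where $\mathbf A=k[P]/(P^2)$. Here one can check directly that $P\neq0$. We have $\mathfrak g^\Gamma=\mathfrak{sl}_2^{\oplus4}$, and the $(-1)$-eigenspace of $\mathfrak g$ is $V\otimes V'$, where $V$ and $V'$ are symplectic of dimensions $2$ and $8$.

Place $V\oplus V'\oplus V$ in degrees $0,1,2$, and let $(V\otimes V')t$ act by contraction. The commutator of two such operators is a fixed nonzero multiple of the $\mathfrak{sl}(V)$-component of their bracket. So this defines a $12$-dimensional quotient of $W$ in which $(h_0\otimes t^2)w\ne0$.
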